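\documentclass[12pt]{amsart}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\PIC}{{\operatorname{\bf Pic}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\divv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[A family of Shafarevich-Tate group elements]
{A short construction of a family of nonzero elements
of Shafarevich-Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G10; Secondary 11G30, 11G35, 14H40}
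\keywords{Shafarevich-Tate group, Hasse principle, genus 2 curve,
conic, Hilbert reciprocity}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of
Colliot-Th\'el\`ene and Poonen~\cite{cp}.
Their theorem provides a one-parameter family of torsors under
abelian surfaces in which every fiber above a point of odd degree
violates the Hasse principle.
We write $\PP^1$ for the projective line over $\Q$.

\begin{theorem}[Colliot-Th\'el\`ene and Poonen]
\label{main}
One can find smooth projective geometrically integral $\Q$-varieties
$\A$ and $\X$, dominant morphisms $\pi_\A\colon \A \to \PP^1$ and
$\pi_\X\colon \X \to \PP^1$, and an open subscheme $U \subset \PP^1$
containing every closed point of odd degree,
with the following properties.
\begin{itemize}
\item[(1)] The restriction $\A_U=\pi_\A^{-1}(U)$ is an abelian
  $U$-scheme of relative dimension~$2$.
\item[(2)] The restriction $\X_U=\pi_\X^{-1}(U)$ is a torsor under $\A_U$.
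\item[(3)] For each local field $K \supset \Q$, including $\R$ and $\CC$,
  the map $\X(K) \to \PP^1(K)$ is surjective.
\item[(4)] Every zero-cycle on $\X$ has even degree over $\Q$.
\item[(5)] The fibers of $\A$ above the points of $U(\Qbar)$
  are not all isomorphic over $\Qbar$.
\item[(6)] The generic fiber of $\pi_\A$ is simple over
  $\overline{\Q(t)}$.
\end{itemize}
\end{theorem}

\begin{rems}
\leavevmode
\begin{enumerate}
\item If $s$ is a closed point of odd degree, then by (1)--(4)
  the torsor $\X_s$ is locally trivial everywhere but not trivial.
  Its class is thus a nonzero element of the Shafarevich-Tate group
  of $\A_s$.
\item The two fibers that we exhibit for~(5) are not even isogenous.
\end{enumerate}
\end{rems}

We will obtain $\A$ and $\X$ by compactifying $\PIC^0$ and $\PIC^3$
of the family of genus~$2$ curves
\begin{equation}
\label{curve}
  y^2 = -\left(7x^6 + rx + (r+1)^2\right),
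  \qquad \text{where } r=\frac{t^2+1}{t^2+4}.
\end{equation}
As in~\cite{cp}, the point is to use curves that have local divisors
of odd degree except at the real places,
of which a field of odd degree has an odd number.
The proof in~\cite{cp} then obtains (3) from Tate local duality,
and (4) from the formula of Poonen and Stoll~\cite{ps} for the
Cassels-Tate pairing.
It obtains (5) from a stable model and Torelli's theorem,
and (6) from a Frobenius polynomial.
It also needs a machine computation with a discriminant of degree~$30$,
and a case-by-case check over small finite fields.

None of these is needed here.
For~(3), we produce the local divisor classes directly.
For~(4), we observe that the effective divisors in a rational class
of degree~$3$ would form a conic violating Hilbert reciprocity.
For (5) and~(6), we set $r=0$ and $r=-1$ in~\eqref{curve}:
the first curve covers an elliptic curve,
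and the second has an automorphism of order~$5$.
Besides basic facts on curves and their jacobians,
we use only the Weil estimate, Hilbert reciprocity, and,
to define $\A$ and $\X$, Picard schemes and resolution of singularities.

The family~\eqref{curve} is designed to make these shortcuts possible,
but the individual techniques are known.
The use of compactness for~(3) and of specialization for~(6)
is taken from~\cite{cp}.
So is the observation that a geometrically integral reduction
is enough at a finite place
(see the footnote in Section~2.3 there, and \cite[Lemma~15]{ps}).
Trinomial curves of a similar shape are among the examples
in~\cite[Section~10]{ps}.
The Brauer class, or Severi-Brauer variety, of a rational divisor class
is classical~\cite{lichtenbaum,cm,bf},
and its local invariants also occur in the proof of~\cite[Theorem~11]{ps}.
Substituting a rational function of $t$ to control local behavior
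is a device from the second construction of~\cite{cp},
which concerns curves of genus~$1$ and is not treated here.
Explicit families of curves in that spirit have since been given by
Poonen~\cite{poonen}, Nguyen~\cite{nguyen}, and Huang and Liang~\cite{hl}.

An algebraic closure of a field $K$ is written $\Kbar$.
A \emph{conic} is a smooth projective geometrically integral curve
of genus~$0$.
The letter $t$ stands both for the coordinate on $\PP^1$ and for a point
of $\PP^1(K)$; in the latter case $r$ is the corresponding value,
so that $r=1$ when $t=\infty$.

\section{A family of genus 2 jacobians}

The rest of the note is the proof of Theorem~\ref{main}.

\subsection{The curve and its Picard scheme}

Put
$$f(x)=7x^6+rx+(r+1)^2.$$
Let $U \subset \PP^1$ be the open subscheme on which $r$ is finite
and the discriminant of $f$ is nonzero.

\begin{lemma}
\label{positive}
If $t \in \PP^1(\R)$, then $f$ is positive on $\R$, and $t \in U(\R)$.
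\end{lemma}

\begin{proof}
Here $r$ is a positive real number.
For $|x| \le 1$ we have $f(x) \ge (r+1)^2-r>0$,
and for $|x| \ge 1$ we have $f(x) \ge x^2+rx+r^2>0$.
A multiple root of $f$ in $\CC$ would be a root of
$6f-xf'=5rx+6(r+1)^2$, hence real.
So there is none.
\end{proof}

A number field of odd degree has a real embedding,
so $U$ contains all closed points of odd degree.

The equation $y^2=-f(x)$ defines a double cover $\C$ of $\PP^1_U$,
smooth and projective over $U$,
with geometrically connected fibers of genus~$2$.
For such a family, $\PIC^0_{\C/U}$ is an abelian scheme of relative
dimension~$2$, each $\PIC^n_{\C/U}$ is a torsor under it,
and all of them are projective over $U$~\cite[9.3/1 and 9.4/4]{blr}.
Set
$$\A_U=\PIC^0_{\C/U}, \qquad \X_U=\PIC^3_{\C/U}.$$
For a field $K \supset \Q$ and $t \in U(K)$, the set $\X_t(K)$ consists
of the $\Gal(\Kbar/K)$-invariant divisor classes of degree~$3$
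on $\C_t \times_K \Kbar$.

The $\Q$-varieties $\A_U$ and $\X_U$ are smooth and geometrically integral.
Embed each as a closed subscheme of some $\PP^N \times U$,
take the closure in $\PP^N \times \PP^1$,
and resolve its singularities by a projective morphism that is
an isomorphism over the smooth locus~\cite{hironaka}.
This changes nothing above $U$,
and gives smooth projective geometrically integral varieties
$\A$ and $\X$, dominating $\PP^1$ and satisfying (1) and~(2).

\subsection{Local divisor classes}

\begin{lemma}
\label{real}
If $t \in U(\R)$, then $\C_t(\R)=\emptyset$
and $\X_t(\R) \ne \emptyset$.
\end{lemma}

\begin{proof}
The first assertion holds because $f$ is positive on $\R$.
For the same reason $f$ has three roots $a_1,a_2,a_3$
in the upper half plane, and its other roots are their conjugates.
Let $D$ be the sum of the three points $(a_i,0)$,
let $\overline{D}$ be its conjugate,
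and let $H$ be the divisor of poles of $x$.
Then
$$\divv(y)=D+\overline{D}-3H, \qquad
  \divv\bigl((x-a_1)(x-a_2)(x-a_3)\bigr)=2D-3H.$$
Hence $D$ and $\overline{D}$ are linearly equivalent,
and the class of $D$ lies in $\X_t(\R)$.
\end{proof}

\begin{lemma}
\label{padic}
Let $K$ be a finite extension of $\Q_p$, and let $t \in U(K)$.
Then $\C_t$ has a point over an extension of $K$ of odd degree,
and $\X_t(K) \ne \emptyset$.
\end{lemma}

\begin{proof}
The first assertion gives a $K$-rational divisor of odd degree,
and adding a multiple of the canonical class makes the degree~$3$.
So it suffices to prove the first assertion.

If $p=2$, then $-7$ is a square in $K$,
and the points at infinity of $\C_t$ are $K$-rational.
If $-1$ is a square in $K$,
then $(0,(r+1)\sqrt{-1})$ is a $K$-point.

In the remaining case $p$ is odd,
and $-1$ is not a square in the residue field $\F_q$.
Then $r$ is a unit.
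Indeed, if $t$ is integral, then $t^2+1$ and $t^2+4$ are units,
and otherwise $r=(1+t^{-2})/(1+4t^{-2})$ reduces to~$1$.
Thus $f$ has a reduction $\bar{f} \in \F_q[x]$
in which the coefficient of $x$ is nonzero.

The polynomial $\bar{f}$ is not a square in $\overline{\F}_q[x]$.
For $p=7$ this is because it has degree~$1$.
For $p \ne 7$, the absence of terms in $x^5$, $x^4$ and $x^3$
would force a square root to have the form $cx^3$,
and $c^2x^6$ has no term in~$x$.
The affine curve $y^2=-\bar{f}(x)$ is therefore geometrically integral.
By the Weil estimate~\cite{lw}, a geometrically integral curve over $\F_q$
has $q^n+O(q^{n/2})$ points over $\F_{q^n}$.
For large odd $n$, ours has such a point with $y \ne 0$,
and Hensel's Lemma lifts it to the unramified extension of $K$
of degree~$n$.
\end{proof}

Let $K \supset \Q$ be a local field.
The image of $\X(K)$ in $\PP^1(K)$ contains the dense subset $U(K)$,
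by Lemmas \ref{real} and~\ref{padic}, or trivially if $K=\CC$.
The image is closed because $\X(K)$ is compact.
This proves~(3).

\subsection{The conic attached to a divisor class}

Let $K \supset \Q$ be any field, let $t \in U(K)$,
and let $\xi \in \X_t(K)$.
Denote by $Q_\xi$ the fiber above $\xi$ of the morphism
$\Sym^3 \C_t \to \X_t$ that sends an effective divisor to its class.
Over $\Kbar$ this fiber is the complete linear system $|\xi|$,
which is a projective line by Riemann-Roch.
Thus $Q_\xi$ is a conic over $K$.
Its formation commutes with extension of $K$.

\begin{lemma}
\label{conic}
The conic $Q_\xi$ has a $K$-point if and only if
$\C_t$ has a point over an extension of $K$ of odd degree.
\end{lemma}

\begin{proof}
A $K$-point of $Q_\xi$ is an effective $K$-rational divisor of degree~$3$,
and one of its closed points has odd degree.

Conversely, let $P \in \C_t(L)$ with $[L:K]$ odd.
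The class $\xi-[P]$ has degree~$2$ and is invariant under $\Gal(\Kbar/L)$.
If it is the canonical class, it contains the divisor of poles of $x$.
If not, then by Riemann-Roch it contains exactly one effective divisor,
which is invariant by uniqueness.
Either way it contains an effective $L$-rational divisor $D$,
and $D+P \in Q_\xi(L)$.
So $Q_\xi$ has a $K$-rational divisor of odd degree.
It also has a canonical divisor, of degree~$-2$,
hence a divisor of degree~$1$, hence a $K$-point by Riemann-Roch.
\end{proof}

Suppose that (4) is false.
Then $\X$ has a closed point of odd degree,
so there is a point $\xi \in \X(k)$ for some number field $k$
of odd degree.
Its image $t$ lies in $U(k)$.
By Lemmas \ref{real}, \ref{padic} and~\ref{conic},
the places $v$ of $k$ with $Q_\xi(k_v)=\emptyset$
are exactly the real places, and their number is odd.
But Hilbert reciprocity says that a conic over a number field
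lacks local points at an even number of places.
This contradiction proves~(4).

\subsection{Two special fibers}

Choose $t_0,t_1 \in \Qbar \subset \CC$ with $t_0^2=-1$ and $t_1^2=-5/2$.
The corresponding values of $r$ are $0$ and $-1$,
so both points lie in $U$, and the fibers are
$$\C_{t_0}\colon\ y^2=-7x^6-1, \qquad \C_{t_1}\colon\ y^2=x-7x^6.$$
The first covers the genus~$1$ curve $y^2=-7u^3-1$ by $u=x^2$,
so $\A_{t_0}$ is not simple.
Condition~(5) therefore follows from the next lemma.
It is a classical fact about complex multiplication~\cite{st},
and we include the proof.

\begin{lemma}
\label{simple}
The abelian surface $\A_{t_1}$ contains no elliptic curve,
even over $\CC$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/5}$ and $F=\Q(\zeta)$,
and let $\sigma$ be the generator of $\Gal(F/\Q)$
with $\sigma(\zeta)=\zeta^3$.
Write $\A_{t_1}(\CC)=\CC^2/\Lambda$, where $\Lambda$ is the lattice
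of periods of $(dx/y,\; x\,dx/y)$.
The automorphism $(x,y) \mapsto (\zeta^2x,\zeta y)$ of $\C_{t_1}$
multiplies these two differentials by $\zeta$ and $\zeta^3$.
Hence the action of $F$ on $\CC^2$ given by
$$a \cdot (z_1,z_2)=(az_1,\sigma(a)z_2)$$
preserves $\Q\Lambda$.
Since $F$ and $\Q\Lambda$ both have dimension~$4$ over $\Q$,
we have $\Q\Lambda=F \cdot w$ for each nonzero $w \in \Lambda$.
Both coordinates of such a $w$ are nonzero,
because $\Lambda$ spans $\CC^2$.

An elliptic curve in $\CC^2/\Lambda$ would give two vectors
$w,w' \in \Lambda$ that are independent over $\Q$
but proportional over $\CC$.
Write $w'=a \cdot w$ with $a \in F$.
Proportionality forces $\sigma(a)=a$.
Thus $a \in \Q$, contrary to independence.
\end{proof}

Finally, suppose that (6) is false.
Then the generic fiber of $\pi_\A$ contains an elliptic curve $E$,
as an abelian subvariety, over some finite extension $K$ of $\Qbar(t)$.
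Let $R$ be the discrete valuation ring of a place of $K$ above $t_1$;
its residue field is $\Qbar$.
The schematic closure of $E$ in $\A_U \times_U \operatorname{Spec} R$
is a subgroup scheme, proper and flat over $R$.
Its special fiber is a $1$-dimensional closed subgroup of $\A_{t_1}$,
whose identity component is an elliptic curve.
This contradicts Lemma~\ref{simple}, and Theorem~\ref{main} is proved.

\begin{rem}
In~\cite[Section~2.7]{cp}, condition~(4) is shown to come from a
Brauer-Manin obstruction, by means of a class constructed from
spectral sequences.
In our setting the class is visible:
it is the class $\alpha \in \Br(\X_U)$ of the smooth conic bundle
$\Sym^3_U \C \to \X_U$.
By Lemmas \ref{real}, \ref{padic} and~\ref{conic},
it has invariant $0$ at every point over a $p$-adic field,
and $1/2$ at every real point.
One now concludes as in~\cite{cp}.
By a theorem of Harari~\cite[Th\'eor\`eme~2.1.1]{harari},
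a class in $\Br(\X_U)$ that does not extend to $\X$
takes a nonzero value on $\X_U(\Q_p)$ for infinitely many $p$.
So $\alpha$ extends to $\X$,
and by continuity it has the same invariants there.
It therefore pairs to $1/2$ with every family of local zero-cycles
of odd degree.
\end{rem}

\end{document}
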